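\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{defi}[lemma]{\bf Definition}
\newtheorem{prop}[lemma]{\bf Proposition}
\newtheorem{thm}[lemma]{\bf Theorem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\KTS}{KTS}

\title[]{On pyramidal large sets of Kirkman and Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A large set of Kirkman triple systems of order $v$ is a partition of all the triples of a $v$-set into $v-2$ Kirkman triple systems. Denniston solved Sylvester's problem, the case $v=15$, with one system and its images under a $13$-cycle. We prove that a solution of this kind exists for every sufficiently large $v \equiv 3 \pmod 6$, and that any group of order $v-2$ can take the place of the cyclic group. More generally, let $m \geqslant t \geqslant 2$ and let $G$ be a finite group that is large in terms of $t$. We prove that $G$ acts on a large set of Steiner systems $S(t,t+1,|G|+m)$, with $m$ fixed points and one regular orbit, if and only if $m=t$ and $|G|$ is coprime to $(t+1)!$. The systems can be chosen resolvable whenever $t+1$ divides their order. The proof combines absorption with short presentations and the homology of $G$.
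\end{abstract}

\maketitle

\setlength{\parskip}{2mm}

\section{Introduction}

A Steiner system $S(t,t+1,v)$ is a family of $(t+1)$-subsets (blocks) of a $v$-set $V$ which covers every $t$-subset exactly once. It is resolvable if its blocks can be divided into partitions of $V$, called parallel classes. A resolvable $S(2,3,v)$ is a Kirkman triple system, or $\KTS(v)$, and these exist precisely for $v \equiv 3 \pmod 6$ \cite{RW}. A large set is a partition of all the $(t+1)$-subsets of $V$ into systems $S(t,t+1,v)$. It has $v-t$ members.

In 1850 Sylvester asked for a large set of $\KTS(15)$, that is, for thirteen weekly schedules for Kirkman's schoolgirls in which every three girls walk together once (see \cite{Cayley}). The answer came in 1974, when Denniston \cite{Denniston} found a single week from which the others arise by fixing two girls and permuting the remaining thirteen cyclically. Keevash \cite{KeevashII} proved that large sets of Steiner systems, and of Kirkman triple systems, exist for all large admissible orders. Wang, Zhou and Chang \cite{WZC} have recently announced large sets of $\KTS(v)$ for all $v \equiv 3 \pmod 6$. These general results do not provide a symmetry like Denniston's.

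This symmetry is an instance of a pyramidal action. Such actions on a single $\KTS$ were used by Bonvicini, Buratti, Garonzi, Rinaldi and Traetta \cite{SMG} to obtain highly symmetric systems whose orders fill a congruence class. The groups involved were studied by Gao and Garonzi \cite{GG} and by Guo and Zhu \cite{GZ}. Here we consider pyramidal actions on a whole large set.

\begin{defi}[Pyramidal large sets]
A large set on $V$ is $m$-pyramidal under a group $G \leqslant \Sym(V)$ if $G$ permutes its members, and $V$ consists of $m$ fixed points and one regular orbit of $G$.
\end{defi}

We identify the regular orbit with $G$, acted on by right multiplication. The usual divisibility conditions for an $S(t,t+1,n+t)$ are
\begin{equation}\label{admissible}
s+1 \ \text{ divides } \ \binom{n+s}{s} \qquad (1 \leqslant s \leqslant t).
\end{equation}
They are equivalent to $\gcd(n,(t+1)!)=1$. Indeed $n\binom{n+s}{s}=(s+1)\binom{n+s}{s+1}$, while $\binom{n+p-1}{p-1} \equiv 1 \pmod p$ for every prime $p$ dividing $n$. The count of involutions in \cite[Proposition 1.1]{GG} leads to a further restriction.

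\begin{prop}\label{necessary}
Let $m \geqslant t \geqslant 2$, and let a large set of systems $S(t,t+1,v)$ be $m$-pyramidal under a nontrivial group $G$. Then $m=t$, the group $G$ permutes the members regularly, and $|G|$ is coprime to $(t+1)!$.
\end{prop}

\begin{proof}
Let $X$ be a set of $t$ fixed points. Sending $x$ to the member containing $X \cup \{x\}$ is a $G$-equivariant bijection from $V \setminus X$ to the large set. So $m-t$ members are invariant and the others form a regular orbit. In view of \eqref{admissible}, it only remains to exclude $m>t$.

Suppose that $\mathcal A$ is an invariant member, and let $X_0$ be a set of $t-2$ fixed points. For any other fixed point $\infty$ there is a block $X_0 \cup \{\infty,1,x\}$ in $\mathcal A$. The point $x$ is not fixed, because a block of $\mathcal A$ with $t$ fixed points is invariant. Multiplying the block by $x^{-1}$ shows that $x=x^{-1}$. Different points $\infty$ give different elements $x$, so $G$ has at least $m-t+2$ involutions.

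Now let $X_1$ be a set of $t-1$ fixed points. An involution $x$ stabilizes $X_1 \cup \{1,x\}$, so this set lies in an invariant member. Different involutions give different members, since all these sets contain $X_1 \cup \{1\}$. Hence $G$ has at most $m-t$ involutions, a contradiction.
\end{proof}

Thus a $t$-pyramidal large set consists of the translates of one system. When $G$ is cyclic, the large set is called cyclic. Phelps \cite{Phelps} classified the cyclic large sets of $S(2,3,15)$. Schreiber \cite{Schreiber} and Wilson \cite{WilsonLS} constructed $2$-pyramidal large sets of Steiner triple systems when $G$ is abelian and the order of $-2$ modulo every prime divisor of $|G|$ is twice an odd number. For Kirkman systems, translations fixing two points underlie the constructions in \cite{ZCZ,WS,Wang}, which concern special orders. To our knowledge, pyramidal large sets were not known to exist for all large admissible orders for any $t \geqslant 2$, even without resolvability.

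We prove that for large groups the conditions of Proposition \ref{necessary} are sufficient.

\begin{thm}\label{maintheorem}
For every $t \geqslant 2$ there is $n_0$ such that, for every finite group $G$ of order $n \geqslant n_0$ and every $m \geqslant t$, the following are equivalent.
\begin{enumerate}
\item Some large set of systems $S(t,t+1,n+m)$ is $m$-pyramidal under $G$.
\item $m=t$ and $n$ is coprime to $(t+1)!$.
\end{enumerate}
If these conditions hold and $t+1$ divides $n+t$, then the members can be chosen resolvable, with resolutions permuted by $G$.
\end{thm}

The case $t=2$ settles the cyclic form of Sylvester's problem for all but finitely many orders.

\begin{thm}\label{sylvester}
Let $v \equiv 3 \pmod 6$ be sufficiently large and let $G$ be any group of order $v-2$. There is a $\KTS(v)$ on $G \cup \{\infty_1,\infty_2\}$ whose $v-2$ translates under $G$ contain every triple exactly once.
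\end{thm}

In the same way, for large $v$, there are cyclic large sets of Steiner triple systems whenever $v \equiv 1,3 \pmod 6$, of Steiner quadruple systems whenever $v \equiv 2,4 \pmod 6$, and of resolvable Steiner quadruple systems whenever $v \equiv 4,8 \pmod{12}$. Some lower bound on $n$ is needed: there is no large set of $S(2,3,7)$ \cite{Cayley} and no cyclic large set of $S(3,4,16)$ \cite{Phelps}. We do not compute $n_0$. We also leave aside the case $m<t$, in which a large $G$ cannot be transitive on the $n+m-t$ members.

The proof follows the plan of the proofs of the existence of designs by Delcourt and Postle \cite{DP} and by Keevash \cite{KeevashShort}. One sets aside a random reserve, builds an absorber for it, regularizes what is left as in \cite{GKLO}, and applies the nibble. The passage from integral decompositions to an absorber is a variant of Keevash's clique exchange. The new difficulty is that the blocks must form a transversal of the orbits of a group as large as the point set. This imposes about $n^{t-1}/t!$ linear equations, which have to be met together with the divisibility conditions, using a sparse family of blocks fixed in advance. We do this in Lemma \ref{homology}. The obstruction lies in a first homology group of $G$, which vanishes by coprimality, and a short presentation of $G$ keeps the resulting correction sparse.

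Section \ref{section_tiles} turns the problem into a tiling problem and states the results we quote. Section \ref{section_sparse} contains an embedding lemma, and Section \ref{section_integral} constructs the integral decompositions. In Section \ref{section_tiling} we solve the tiling problem, and in Section \ref{section_main} we deduce Theorems \ref{maintheorem} and \ref{sylvester}.

\section{Tiles} \label{section_tiles}

In Sections \ref{section_tiles}--\ref{section_tiling} we fix integers $t,K \geqslant 1$ and put $N=(t+1)!$. The group $G$ has order $n$ coprime to $N$, and $n$ is large. Implied constants depend only on $t$ and $K$. The stabilizer of an $i$-subset of $G$ has order dividing $i$, so $G$ acts freely on its $i$-subsets for $1 \leqslant i \leqslant t+1$.

We treat two versions of the problem at once. In the \emph{resolvable version}, $t \geqslant 2$ and $D$ is a set of $\frac1t\binom{n+t-1}{t-1}$ \emph{days}. The set $E$ of \emph{cells} consists of
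\begin{itemize}
\item the \emph{colours}, which are the $G$-orbits $[S]$ of the $(t+1)$-subsets $S$ of $G$;
\item the \emph{faces}, which are the $t$-subsets of $G$;
\item the \emph{flags}, which are the pairs $(a,d) \in G \times D$.
\end{itemize}
For a $(t+1)$-subset $S$ and a day $d$, the \emph{tile} $(S,d)$ is the set formed by the colour $[S]$, the faces contained in $S$ and the flags $(a,d)$ with $a \in S$. In the \emph{plain version}, $t \geqslant 1$ and there are no days and no flags. In that version everything we say about days and flags is to be omitted, and $|D|$ is to be read as $1$.

Let $k \leqslant 2t+3$ be the size of a tile and let $\Delta=n|D|$. A colour lies in $\Delta$ tiles, a face in $(n-t)|D|$ and a flag in $\binom{n-1}{t}$. Thus every cell lies in $(1+o(1))\Delta$ tiles. Any two cells lie together in $O(\Delta/n)$ tiles.

We also fix a family $\mathcal F$ of $(t+1)$-subsets of $G$, with at most $K$ members in each orbit and at most $K$ members containing each face. The tile $(S,d)$ is \emph{allowed} if $S \notin \mathcal F$.

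Sets and multisets are identified with their multiplicity vectors, and families may have repeated members. Vectors have integer entries unless we say otherwise. Absolute values and inequalities are taken entrywise. We write $\partial S$ for the sum of the faces of $S$, and extend $\partial$ linearly. A vector $c$ on the faces is \emph{divisible} if $t+1-|W|$ divides $\sum_{T \supseteq W}c(T)$ for every $W \subseteq G$ with $|W|<t$. The vectors $\partial S$ and $NT$, for $T$ a face, are divisible.

\begin{defi}
A vector $y$ on $E$ is balanced if the following hold.
\begin{itemize}
\item[(B1)] $\sum_{g \in G}y(Tg)=\sum_{a \in G \setminus T}y([T \cup \{a\}])$ for every face $T$.
\item[(B2)] The restriction of $y$ to the faces is divisible.
\item[(B3)] $\sum_{T \ni a}y(T)=t\sum_{d \in D}y(a,d)$ for every $a \in G$.
\item[(B4)] $t+1$ divides $\sum_{a \in G}y(a,d)$ for every $d \in D$.
\end{itemize}
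\end{defi}

The balanced vectors form a group containing every tile $(S,d)$. For (B1), note that both sides count the translates of $S$ containing $T$.

We will use the following four results.

\begin{thm}[Graver and Jurkat \cite{GJ}, Wilson \cite{WilsonInt}]\label{GJW}
Let $j \geqslant 0$ and $|Z| \geqslant 2j+1$. Let $c$ be a vector on the $j$-subsets of $Z$ such that $j+1-|W|$ divides $\sum_{T \supseteq W}c(T)$ whenever $|W|<j$. Then there is a vector $x$ on the $(j+1)$-subsets of $Z$ with $c(T)=\sum_{S \supset T}x(S)$ for all $T$.
\end{thm}

\begin{thm}[Refined Omni-Absorber Theorem of \cite{DP}]\label{omni}
There is $C=C(t)$ with the following property. Let $n^{1-1/t}\log n \leqslant \eta \leqslant n/C$, and let $X$ be a set of faces, at most $\eta$ of which contain any given $(t-1)$-set. Then there are a set $A$ of faces, disjoint from $X$, and a set $\mathcal C$ of $(t+1)$-sets with all their faces in $X \cup A$, such that
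\begin{enumerate}
\item each $(t-1)$-set lies in at most $C\eta$ members of $A$;
\item each face lies in at most $C$ members of $\mathcal C$;
\item for each divisible $L \subseteq X$ there is $\mathcal C_L \subseteq \mathcal C$ with $\partial \mathcal C_L=L \cup A$.
\end{enumerate}
\end{thm}

\begin{thm}[Nibble with reserves, Theorem 2.8 of \cite{DP}]\label{nibble}
For $k \geqslant 2$ and $0<\beta<1$ there is $\gamma>0$ such that the following holds for large $\Lambda$. Let $P,P'$ be disjoint sets, let $H_1$ be a family of $k$-subsets of $P$, and let $H_2$ be a family of $k$-subsets of $P \cup P'$ with exactly one element in $P$. Assume that
\begin{enumerate}
\item any two elements lie together in at most $\Lambda^{1-\beta}$ members of $H_1 \cup H_2$;
\item each element of $P$ has degree between $(1-\Lambda^{-\beta})\Lambda$ and $\Lambda$ in $H_1$;
\item in $H_2$, the elements of $P$ have degree at least $\Lambda^{1-\gamma}$ and those of $P'$ have degree at most $\Lambda$.
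\end{enumerate}
Then some pairwise disjoint members of $H_1 \cup H_2$ cover $P$.
\end{thm}

\begin{lemma}[Montgomery \cite{Montgomery}]\label{template}
For every $s \geqslant 1$ there is a bipartite graph, with degrees bounded by an absolute constant, whose sides are a set of size $3s$ and a disjoint union $Z_1 \cup Z_2$ with $|Z_1|=|Z_2|=2s$, and which has a perfect matching after the deletion of any $s$ vertices of $Z_1$.
\end{lemma}

Montgomery proves this for large $s$. For the remaining values the complete bipartite graph will do.

\section{Sparse multisets} \label{section_sparse}

A \emph{line} is a set of cells of one of the following forms: the colours of the $(t+1)$-sets containing a given face; an orbit of faces; the faces containing a given $(t-1)$-set; a \emph{row} $\{a\} \times D$; a \emph{column} $G \times \{d\}$. There are $n^{O(1)}$ lines, each of size $\Omega(n)$. A multiset $M$ of cells is \emph{$\theta$-sparse} if every line $\ell$ has total multiplicity $M(\ell) \leqslant \theta|\ell|$.

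Let $\gamma$ be given by Theorem \ref{nibble} for $\beta=1/(4t)$, and put
$$\alpha=\frac{\min\{\gamma,1\}}{10(t+1)}, \qquad \rho=n^{-\alpha}.$$
We call $M$ \emph{sparse} if it is $\theta$-sparse for some $\theta=\rho(\log n)^{C}$ with $0 \leqslant C=O(1)$. In each proof, $\theta$ denotes a number of this form which works for the multisets already given. A family of tiles is sparse if the sum of its members is sparse.

We often use the following form of the Chernoff bound. If $X_1,X_2,\ldots$ take values in $[0,b]$ and $\mathbb E(X_i \mid X_1,\ldots,X_{i-1}) \leqslant \mu_i$ for constants $\mu_i$, then
\begin{equation}\label{chernoff}
\mathbb P\Big(\sum X_i>2\sum \mu_i+b\log^2 n\Big) \leqslant e^{-\log^2 n}.
\end{equation}
This follows from Markov's inequality and $e^x \leqslant 1+2x$ on $[0,1]$. It is strong enough for a union bound over all lines.

A \emph{pattern} is a finite set of vertices of three kinds, called point, week and day vertices, in which every day vertex is attached to exactly one week vertex. A \emph{formal cell} is a set of one of three types: $t+1$ point vertices; $t$ point vertices and a week vertex; a point vertex, a week vertex and a day vertex attached to it. No formal cell is properly contained in another. A \emph{formal tile} consists of $t+1$ point vertices, a week vertex and a day vertex attached to it. It contains $k$ formal cells.

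A \emph{labelling} assigns elements of $G$ to the point and week vertices, and days to the day vertices, injectively on each kind. Formal cells with labels $S$, $(T,w)$ and $(a,w,d)$ \emph{represent} the cells
$$[S], \qquad Tw^{-1}, \qquad (aw^{-1},d).$$
Thus the formal cells of a formal tile with labels $(S,w,d)$ represent the cells of the tile $(Sw^{-1},d)$. To \emph{translate} a labelling is to multiply all point and week labels on the right by one element of $G$. Two labelled formal cells represent the same cell exactly when their labels differ by a translation.

To \emph{complete at random} a partial labelling is to choose the missing labels uniformly and independently. An outcome which is not injective represents nothing.

\begin{lemma}\label{average}
Let $M$ be a $\theta$-sparse multiset.
\begin{enumerate}
\item If a labelled proper subset of a formal cell is completed at random, then the expected multiplicity in $M$ of the resulting cell is $O(\theta)$.
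\item Each cell lies in $O(\theta\Delta)$ tiles containing another cell which belongs to $M$.
\item Represent each member of $M$ by a labelled formal cell, keep a proper subset of it, and complete this subset at random to a formal cell of a prescribed, possibly different, type. Then every cell is obtained $O(\theta)$ times in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1. Reveal all the missing labels but one. The cell then ranges over a single line $\ell$, and takes each value with probability $O(1/|\ell|)$.

Part 2. A uniformly random tile through a cell is obtained by completing a representation of that cell at random to a formal tile, conditionally on injectivity. Apply Part 1 to the other formal cells of this formal tile.

Part 3. Let $U$ be a labelled proper subset of a formal cell, considered up to translation. Call $U$ a part of a cell $e$ if it extends to a representation of $e$. Every cell has $O(1)$ parts. Put
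$$\nu(U)=\begin{cases} n^t & \text{if } U=\varnothing,\\ n & \text{if $U$ contains a day vertex},\\ n^{t+1-|U|} & \text{otherwise.}\end{cases}$$
A random completion of $U$ yields each cell of the prescribed type having $U$ as a part with probability $\Theta(1/\nu(U))$, and yields no other cell. For $U=\varnothing$ this holds because there are $\Theta(n^t)$ cells of each type. For a colour or a face and $U \neq \varnothing$, each possible cell comes from $O(1)$ of the $n^{t+1-|U|}$ outcomes. A flag is uniform in a column if $U$ contains the day vertex, in a row if $U$ consists of the point and week vertices, and in $G \times D$ otherwise.

By Part 1 it follows that $O(\theta\nu(U))$ members of $M$ have $U$ as a part. So each part of a given cell contributes $O(\theta)$ to the expectation.
\end{proof}

A \emph{job} consists of a pattern with $O(1)$ vertices, of which some are \emph{old} and already labelled and the rest are \emph{new}, together with a list of $O(1)$ labels that the new vertices must avoid, and a set of formal cells called \emph{targets}. Every target contains a new vertex and comes with an \emph{anchor}, which is a formal cell made of old vertices and containing all the old vertices of the target.

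\begin{lemma}\label{embedding}
Let $Z$ be a sparse set of cells. Consider a family of jobs whose anchors, one for each target, represent a sparse multiset. Then the labellings can be completed so that
\begin{enumerate}
\item the targets of all the jobs represent distinct cells, which form a sparse set disjoint from $Z$;
\item every formal tile with a new point or week vertex represents an allowed tile.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the jobs in turn, and stop if the set $Z'$ of cells represented by the targets so far is not $(\theta\log n)$-sparse. We first show that, before stopping, a random completion of the current job is acceptable with probability $1-o(1)$. Injectivity, the list of labels and condition (2) fail with probability $O(1/n)$, the last by the assumptions on $\mathcal F$. By Lemma \ref{average}(1), some target falls in $Z \cup Z'$ with probability $O(\theta\log n)$.

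Consider two distinct targets of the job. If some new vertex lies in only one of them, revealing its label last shows that they represent the same cell with probability $O(1/n)$. Suppose instead that they have the same new vertices. If they represent the same cell, their labels differ by a translation $g$, and $g \neq 1$ by injectivity. So they share no week vertex, hence no day vertex, and they share a new point vertex. Its label $x$ satisfies $x=yg$ and $z=xg$ for labels $y,z$ of other point vertices. Thus $(xy^{-1})^2=zy^{-1}$. Since $n$ is odd, this determines $x$ from $y$ and $z$, and the probability is again $O(1/n)$.

Now choose each completion uniformly among the acceptable ones. Whatever happened before, this at most doubles the probability of any event, compared with a random completion. The old vertices of a target form a proper subset of its anchor. By Lemma \ref{average}(3) we may therefore apply \eqref{chernoff} to the numbers of cells that the successive jobs put on a line $\ell$, with $b=O(1)$ and $\sum\mu_i=O(\theta|\ell|)$. With high probability every line receives $O(\theta|\ell|)$ cells, and the process never stops.
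\end{proof}

The first half of the next proof is the argument used for edge-intersecting integral decompositions in \cite{DKP}. A vector is \emph{small} if the absolute values of its entries have sum $O(1)$.

\begin{lemma}\label{local}
Let $(c_i)$ be a family of small divisible vectors such that $\sum|c_i|$ is sparse. Then there are vectors $x_i$ with $\partial x_i=c_i$ such that $\partial\sum|x_i|$ is sparse.
\end{lemma}

\begin{proof}
Fix $c=c_i$. Let $U$ be the union of the faces in its support, let $\mathcal W$ be the set of all subsets of these faces, and let $Z$ be a set of $2t+1$ new point vertices. We process the sets $W \in \mathcal W$ in order of decreasing size. We maintain a divisible vector on the $t$-subsets of $U \cup Z$, initially $c$, such that $T \cap U$ is an unprocessed member of $\mathcal W$ for every $T$ in its support.

When $W$ is reached, the sets in the support containing $W$ have the form $W \cup T'$ with $T' \subseteq Z$. Their coefficients satisfy the hypothesis of Theorem \ref{GJW} with $j=t-|W|$. So we can cancel them by subtracting an integer combination of vectors $\partial(W \cup S')$ with $S' \subseteq Z$. The other sets affected meet $U$ in proper subsets of $W$.

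At the end we have $c=\partial x$, where every set in the support of $x$ meets $U$ in a member of $\mathcal W$. There are $O(1)$ possibilities for $c$ up to renaming points, so we may take $x$ small. Form a job with old point vertices $U$, an old week vertex labelled $1$, and new vertices $Z$. Its targets are the faces of the sets in the support of $x$ that meet $Z$, and the anchors are taken in the support of $c$. All other faces of these sets belong to the support of $c$. The result follows from Lemma \ref{embedding}.
\end{proof}

\section{Integral decompositions} \label{section_integral}

We say that a family of vectors \emph{produces} $y$ if $y$ is a combination of its members with coefficients in $\{-1,0,1\}$. The aim of this section is the following.

\begin{prop}\label{integral}
Let $R$ be a sparse set which is a disjoint union of tiles. There is a sparse family of tiles which produces every balanced subset of $R$.
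\end{prop}

We begin by disregarding the colours.

\begin{lemma}\label{faces}
Let $M$ be a sparse multiset of faces. There is a multiset $\mathcal S$ of $(t+1)$-sets, with $\partial\mathcal S$ sparse, such that every divisible $c$ with $|c| \leqslant M$ equals $\partial x$ for some $x$ with $|x| \leqslant \mathcal S$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} it is enough to find a family of small divisible vectors, whose absolute values have a sparse sum, which produces every such $c$. Let $X_0$ be the support of $M$.

First take $M(T)$ copies of $NT$ for each face $T$. With these we can reduce $c$ to a divisible vector $c'$ supported on $X_0$ with entries in $\{0,\ldots,N-1\}$.

Next, Lemma \ref{embedding} gives $(t+1)$-sets $S_{T,i} \supset T$, for $T \in X_0$ and $1 \leqslant i \leqslant N$, whose faces other than $T$ are all distinct and form a sparse set $X$. We add the vectors $\partial S_{T,i}$ to the family. The vector
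$$L=\sum_{T \in X_0}\ \sum_{i \leqslant c'(T)}\partial S_{T,i}-c'$$
is a divisible subset of $X$, and it remains to produce $L$.

Apply Theorem \ref{omni} to $X$ with $\eta=\theta n$, which is possible because $\alpha<1/t$. Then $L=\partial\mathcal C_L-\partial\mathcal C_{\varnothing}$. The set $A$ could be dense in some orbits, so we replace it. For each $T \in A$ choose $z_T \in G \setminus T$ uniformly and independently. Define a linear map $\varphi$ by
$$\varphi(T)=T-\partial(T \cup \{z_T\}) \quad (T \in A), \qquad \varphi(T)=T \quad (T \in X).$$
A given face can occur in $\varphi(T)$, for $T \in A$, only if it has exactly $t-1$ points in $T$, and then it does so with probability $1/(n-t)$. So its expected multiplicity in $\sum_{T \in A}|\varphi(T)|$ is $O(\theta)$. By \eqref{chernoff} we may assume that this sum is sparse. We add the small divisible vectors $\varphi(\partial S)$, for $S \in \mathcal C$, to the family. Their absolute values have a sparse sum by Theorem \ref{omni}(2), and they produce $\varphi(L)=L$.
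\end{proof}

The next lemma is the place where the structure of $G$ is used.

\begin{lemma}\label{homology}
Let $M$ be a sparse multiset of faces. There is a multiset $\mathcal S$ of $(t+1)$-sets, with $\partial\mathcal S$ sparse, with the following property. If $y$ is divisible, $|y| \leqslant M$ and $y$ has sum zero on every orbit of faces, then $y=\partial x$, where $|x| \leqslant \mathcal S$ and $x$ has sum zero on every orbit of $(t+1)$-sets.
\end{lemma}

\begin{proof}
\emph{A short presentation} (compare \cite{BGKLP}). As $n$ is odd, $G$ is solvable \cite{FT}. Take a composition series $G=G_1>G_2>\cdots>1$, with prime indices $p_i=|G_i:G_{i+1}|$, and elements $g_i \in G_i \setminus G_{i+1}$. Let $\Sigma$ consist of the elements $g_i^{2^j}$ with $1 \leqslant 2^j<p_i$, and put $\lambda=|\Sigma|=O(\log n)$. Each $g \in G$ is uniquely $g_1^{e_1}g_2^{e_2}\cdots$ with $0 \leqslant e_i<p_i$. Writing the exponents in base $2$ gives a word $u(g)$ in $\Sigma$, without inverses, of length at most $\lambda$. The relations $g_i^{2^{j+1}}=g_i^{2^j}g_i^{2^j}$ between generators, together with the power-conjugate relations
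$$g_i^{p_i}=u(g_i^{p_i}), \qquad g_hg_i=g_i\,u(g_i^{-1}g_hg_i) \quad (h>i),$$
where $p_i$ is also expanded in base $2$, define $G$. Each relation has the form $u=u'$ for words without inverses, and their total length is $O(\log^3 n)$.

For a right $G$-module $P$ define $\kappa:P^{\Sigma} \to P$ by $\kappa((c_\sigma))=\sum_\sigma(c_\sigma\sigma-c_\sigma)$. For $q \in P$ and a word $u=\sigma_1\cdots\sigma_l$, let $[q,u] \in P^\Sigma$ be obtained by adding $q\sigma_1\cdots\sigma_{i-1}$ to the coordinate $\sigma_i$ for each $i$. Then $\kappa[q,u]=qu-q$. The chain complex of the Cayley complex of our presentation is the beginning of a free resolution of $\mathbb Z$. Hence $H_1(G,P)$ is the quotient of $\ker\kappa$ by the subgroup of all sums
\begin{equation}\label{relators}
\sum_{u=u'}\big([q_{u,u'},u]-[q_{u,u'},u']\big), \qquad q_{u,u'} \in P,
\end{equation}
with one term for each relation. This quotient is annihilated by $n$ (see \cite[Chapters II and III]{Brown}).

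Let $Q$ be the module of vectors on the faces modulo the divisible vectors. It is annihilated by $N$, which is coprime to $n$. Therefore $H_1(G,Q)=0$.

\emph{Sparse representatives for $Q$.} Put each face in a set $F$ independently with probability $\rho$. With high probability $F$ is sparse. For a face $T$, the probability that there is no $z \notin T$ such that all other faces of $T \cup \{z\}$ lie in $F$ is $(1-\rho^t)^{n-t} \leqslant e^{-\sqrt n}$. So we may assume that such a $z$ exists for every $T$. Then $F$ generates $Q$ as an abelian group, and every element of $Q$ has a representative $q$ with $0 \leqslant q \leqslant NF$.

\emph{Routing inside the orbits.} In each orbit of faces choose a hub, uniformly and independently. For a face $T$, let $g_T$ be the element taking $T$ to the hub of its orbit. It is uniformly distributed in $G$. Put
$$M_1=\sum_T M(T)\sum_p Tp,$$
where $p$ runs over the proper prefixes of $u(g_T)$, including the empty one. A translate of a line of faces is a line, so for such a line $\ell$ we have
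$$\mathbb E\,M_1(\ell)=\frac1n\sum_{g \in G}\ \sum_{p}M(\ell p^{-1}) \leqslant \lambda\theta|\ell|,$$
where now $p$ runs over the proper prefixes of $u(g)$. Each orbit contributes at most $\lambda\theta n$ to $M_1(\ell)$. By \eqref{chernoff} we can fix the hubs so that $M_1$ is sparse. Let $M_2=M_1+N\sum_p Fp$, with $p$ running over the proper prefixes of both sides of all the relations. This sum has $O(\log^3 n)$ terms, so $M_2$ is sparse. Let $\mathcal S_0$ be given by Lemma \ref{faces} for $M_2$, and put $\mathcal S=\sum_{\sigma \in \Sigma}(\mathcal S_0\sigma+\mathcal S_0)$. Then $\partial\mathcal S$ is sparse.

\emph{The decomposition.} Given $y$ as in the statement, let $c=-\sum_T y(T)[T,u(g_T)]$. Every coordinate satisfies $|c_\sigma| \leqslant M_1$. Since the orbit sums of $y$ vanish, the hubs cancel and $\kappa(c)=y$. As $y$ is divisible, the image of $c$ in $Q^\Sigma$ lies in $\ker\kappa$, and so has the form \eqref{relators}. Choose representatives with $0 \leqslant q_{u,u'} \leqslant NF$ and subtract the corresponding sum from $c$. We obtain $c'$ with $\kappa(c')=y$, in which every $c'_\sigma$ is divisible and satisfies $|c'_\sigma| \leqslant M_2$. Write $c'_\sigma=\partial x_\sigma$ with $|x_\sigma| \leqslant \mathcal S_0$. Then $x=\sum_\sigma(x_\sigma\sigma-x_\sigma)$ has the required properties.
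\end{proof}

To deal with the flags we use flows in cubes. A \emph{cube} is the usual graph on $\{0,1\}^h$, with oriented edges. A \emph{flow} is a vector $f$ on its edges, and its \emph{boundary} is $\sum_\varepsilon f(\varepsilon)(\operatorname{head}\varepsilon-\operatorname{tail}\varepsilon)$. A \emph{circulation} is a flow with boundary zero.

\begin{lemma}\label{cube}
Let $\mu$ be a positive integer.
\begin{enumerate}
\item A vector $b$ on the vertices of a cube, with sum zero and $|b| \leqslant \mu$, is the boundary of a flow $f$ with $|f| \leqslant 2\mu$.
\item A circulation $f$ in a cube with $|f| \leqslant \mu$ is a combination of the $4$-cycles, with integer coefficients of absolute value at most $2\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the dimension. View the cube as two copies of a smaller cube joined by vertical edges, and use subscripts $0,1$ for restrictions to the copies.

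Part 1. The vector $b_0+b_1$ has an even number of odd entries. Rounding half of it up and down, we can write it as $b'_0+b'_1$, where both terms have sum zero and are bounded by $\mu$. A flow bounded by $2\mu$ on the vertical edges accounts for the difference between $(b_0,b_1)$ and $(b'_0,b'_1)$. Apply induction in each copy.

Part 2. The flow $f_0+f_1$ is a circulation. By the integrality theorem for circulations, there is a circulation $f'_0$ obtained by rounding each entry of $(f_0+f_1)/2$ up or down. Put $f'_1=f_0+f_1-f'_0$. Both are bounded by $\mu$. For each edge $\varepsilon$ of the smaller cube, subtract from $f$ the $4$-cycle through the two copies of $\varepsilon$, with coefficient $f_0(\varepsilon)-f'_0(\varepsilon)$. The result is a circulation whose restrictions are the circulations $f'_0,f'_1$, so it vanishes on the vertical edges. Apply induction in each copy.
\end{proof}

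\begin{lemma}\label{flags}
Let $M$ be a sparse multiset of flags. There is a sparse family of tiles which produces every balanced vector $y$ with $|y| \leqslant M$.
\end{lemma}

\begin{proof}
We regard $y$ as an element of $\mathbb Z^G \otimes \mathbb Z^D$. By (B3) and (B4), its row sums vanish and its column sums are multiples of $t+1$. Put $\mu=\lceil\theta n\rceil$. Regard $D$ as a set of vertices of a cube $\Gamma$ with fewer than $2|D|$ vertices. Extend the identity of $D$ to a map $\pi$ from the vertices of $\Gamma$ to $D$ with fibres of size at most $2$. For an edge $\varepsilon$ put $\delta_\varepsilon=\pi(\operatorname{head}\varepsilon)-\pi(\operatorname{tail}\varepsilon) \in \mathbb Z^D$.

\emph{Column sums.} For each edge $\varepsilon$ choose $2\mu$ independent uniformly random $(t+1)$-sets $S$. For each of them take the two tiles $(S,\pi(\operatorname{head}\varepsilon))$ and $(S,\pi(\operatorname{tail}\varepsilon))$, whose difference is $S \otimes \delta_\varepsilon$. There are $O(\theta n^t\log n)$ such tiles, and $O(\mu\log n)$ on each day. So every cell has expected multiplicity $O(\theta\log n)$, and by \eqref{chernoff} we may assume that these tiles form a sparse family. Apply Lemma \ref{cube}(1) to the column sums of $y$ divided by $t+1$. It shows that these tiles produce a vector on the flags with zero row sums and the same column sums as $y$. After subtracting it, and enlarging $M$, $\theta$ and $\mu$ independently of $y$, we may assume that all row and column sums of $y$ vanish.

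\emph{Routing the rows.} For each row with $m_a=\sum_d M(a,d)>0$ take a cube $\Gamma_a$ with at least $m_a$ and fewer than $2m_a$ vertices. Mark its vertices with days, using $d$ between $M(a,d)$ and $2M(a,d)$ times. The row $y(a,\cdot)$ lifts to a vector on the vertices of $\Gamma_a$ with sum zero and entries in $\{-1,0,1\}$. By Lemma \ref{cube}(1), this lift is the boundary of a flow bounded by $2$.

We transfer these flows to $\Gamma$ by the two-stage routing of Valiant and Brebner \cite{VB}. For each edge of each $\Gamma_a$, with ends marked $d$ and $d'$, choose independently a uniformly random vertex $z$ of $\Gamma$. Join each of $d,d'$ to $z$ by the path which corrects the coordinates from left to right. This gives a walk between $d$ and $d'$. If one such random path started at every vertex of $\Gamma$, then by symmetry each edge would be used once in expectation. Each day starts $O(\mu\log n)$ of our paths. So by \eqref{chernoff} we can fix the walks, independently of $y$, so that each edge of $\Gamma$ is used $O(\mu\log n)$ times.

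Let $m(a,\varepsilon)$ be twice the number of times that the walks from $\Gamma_a$ use $\varepsilon$. Then
$$\sum_a m(a,\varepsilon)=O(\mu\log n), \qquad \sum_\varepsilon m(a,\varepsilon)=O(\theta|D|\log^2 n),$$
and $y(a,\cdot)$ is the boundary of a flow $f_a$ in $\Gamma$ with $|f_a(\varepsilon)| \leqslant m(a,\varepsilon)$. As the column sums vanish, $f=\sum_a f_a$ is a circulation.

\emph{Rectangles.} Call $(a-a') \otimes (d-d')$ a rectangle. Choose a point $a_\varepsilon \in G$ for every edge of $\Gamma$, using each point $O(|D|\log n/n)$ times. Then
$$y=\sum_{a,\varepsilon}f_a(\varepsilon)(a-a_\varepsilon) \otimes \delta_\varepsilon+\sum_\varepsilon f(\varepsilon)\,a_\varepsilon \otimes \delta_\varepsilon.$$
By Lemma \ref{cube}(2), $f$ is a combination of $4$-cycles with coefficients $O(\mu\log n)$. For each $4$-cycle $C$ fix an edge $\varepsilon_C$ of $C$. Since $\sum_{\varepsilon \in C}\pm\delta_\varepsilon=0$, the cycle $C$ contributes a multiple of $\sum_{\varepsilon \in C}\pm(a_\varepsilon-a_{\varepsilon_C}) \otimes \delta_\varepsilon$ to the second sum. So $y$ is produced by the following family, which does not depend on $y$: $m(a,\varepsilon)$ copies of each $(a-a_\varepsilon) \otimes \delta_\varepsilon$, and $O(\mu\log n)$ copies of each $(a_\varepsilon-a_{\varepsilon_C}) \otimes \delta_\varepsilon$ with $\varepsilon \in C$. We discard the zero vectors. Every day occurs in $O(\theta n\log^3 n)$ of these rectangles and every point in $O(\theta|D|\log^3 n)$. Hence their flags form a sparse multiset.

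Finally, for any face $T$ avoiding $a$ and $a'$, the rectangle $(a-a') \otimes (d-d')$ equals
$$(T \cup \{a\},d)-(T \cup \{a\},d')-(T \cup \{a'\},d)+(T \cup \{a'\},d').$$
For each rectangle form a job with $t$ new point vertices, and with old vertices labelled $a,a',d,d'$ and a week vertex labelled $1$. The targets are the cells of these four tiles other than the four flags of the rectangle, which serve as anchors. By Lemma \ref{embedding} the tiles can be chosen to form a sparse family.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
Let $J \subseteq R$ be balanced. Subtract from $J$ those tiles of the given partition of $R$ whose colours lie in $J$. The result $y$ is balanced, vanishes on the colours and satisfies $|y| \leqslant R$. By (B1) and (B2), its restriction to the faces is divisible and has zero orbit sums.

Let $\mathcal S$ be given by Lemma \ref{homology} for the faces in $R$. Use Lemma \ref{embedding}, with faces as anchors, to give each member of $\mathcal S$ a day so that the resulting flags are sparse. The colours are sparse too, because $[S]$ lies on the line of colours defined by $T$ only if $S$ has a face in the orbit of $T$. So we have a sparse family of tiles, and it produces a vector which vanishes on the colours and agrees with $y$ on the faces.

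In the plain version we are done. Otherwise the difference is balanced and is bounded by a sparse multiset of flags which does not depend on $J$, and Lemma \ref{flags} applies.
\end{proof}

\section{The tiling theorem} \label{section_tiling}

We need two more lemmas. A \emph{pendant} at a formal cell $f$ is a formal tile obtained by adding fresh vertices to $f$. Its formal cells other than $f$ are its \emph{outer} cells. A \emph{star} is the pattern formed by a formal tile, called its centre, and one pendant at each of the $k$ formal cells of the centre. The following is a version of the clique exchange of \cite{KeevashShort}.

\begin{lemma}\label{gate}
A star $U$ is contained in a pattern with $O(1)$ vertices which has two families $\Upsilon_0,\Upsilon_1$ of formal tiles with the following properties.
\begin{enumerate}
\item No two tiles of the same family share a formal cell. The formal cells of $\Upsilon_1$ are those of $\Upsilon_0$ together with the outer cells of the pendants.
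\item Each tile of $\Upsilon_0 \cup \Upsilon_1$ meets $U$ in a subset of the centre or of one pendant, and has a point or week vertex outside $U$.
\item No formal cell of $\Upsilon_0$ is contained in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime $p>2t$. To a polynomial $h$ over $\mathbb F_p$ associate the formal tile with point vertices $(i,h(i))$ for $0 \leqslant i \leqslant t$, week vertex $(t+1,h(t+1))$, and day vertex $(h(t+1),\ldots,h(2t))$ attached to this week vertex. Each of its formal cells records the values of $h$ at exactly $t+1$ arguments. Let $\Phi$ be the family of tiles of the polynomials of degree at most $t$, and $\Psi$ that of the monic polynomials of degree $t+1$. By interpolation, $\Phi$ and $\Psi$ partition the same set of formal cells. Two distinct tiles of $\Phi \cup \Psi$ differ in a point or week vertex, since these vertices record $t+2$ values.

Let $B$ be the tile of the zero polynomial. For a formal cell $f$ of $B$, the tile $C_f \in \Psi$ containing $f$ comes from the polynomial whose roots are the $t+1$ arguments of $f$. So $C_f \cap B=f$. For each $f$ take a new copy $(\Phi^f,\Psi^f)$ of this configuration, and identify its zero tile with $C_f$, position by position. Let $P_f \in \Psi^f$ be the tile containing $f$. Then $P_f \cap C_f=f$, so $B$ and the $P_f$ form a star $U$. This star meets the original configuration in $B$, and the copy for $f$ in $P_f$. Put
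$$\Upsilon_1=(\Phi \setminus \{B\}) \cup \bigcup_f(\Phi^f \setminus \{C_f\}), \qquad \Upsilon_0=\Big(\Psi \setminus \bigcup_f\{C_f\}\Big) \cup \bigcup_f(\Psi^f \setminus \{P_f\}).$$
Among the formal cells of all the tiles considered, $\Upsilon_1$ partitions those not in $B$, and $\Upsilon_0$ partitions those not in any $P_f$. This gives (1). Each tile of $\Upsilon_0 \cup \Upsilon_1$ lies in one configuration, and differs from the tile in which $U$ meets that configuration. This gives (2). By (2), a formal cell of $\Upsilon_0$ inside $U$ would belong to some $P_f$, so (3) holds.
\end{proof}

For a real function $x$ on the tiles, write $\langle x\rangle=\sum_B x(B)B \in \mathbb R^E$. We denote the maximum norm by $\|\cdot\|$.

\begin{lemma}\label{real}
If a real vector $y$ satisfies {\rm (B1)} and {\rm (B3)}, then $y=\langle x\rangle$ for some $x$ with $\|x\|=O(\|y\|/\Delta)$.
\end{lemma}

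\begin{proof}
Put $x_1(S,d)=y([S])/\Delta$ and $y_1=y-\langle x_1\rangle$. Then $\|y_1\|=O(\|y\|)$ and $y_1$ vanishes on the colours. By (B1) it has sum zero on each orbit of faces.

By Theorem \ref{GJW} applied to $NT$, each face $T$ is the image under $\partial$ of a real vector with entries $O(1)$, supported on the subsets of a $(2t+1)$-set containing $T$. Use the same vector for all $T$, up to renaming points, and let $\psi(T)$ be its average under the stabilizer of $T$ in $\Sym(G)$. The coefficient of $S$ in $\psi(T)$ depends only on $i=|S \cap T|$ and is $O(n^{i-t-1})$. For given $S$ and $i$ there are $O(n^{t-i})$ such faces $T$. Thus $\psi$ extends to a $G$-equivariant linear right inverse of $\partial$, of norm $O(1/n)$.

Apply $\psi$ to the restriction of $y_1$ to the faces. By equivariance, the result $z$ has zero orbit sums. Put $x_2(S,d)=z(S)/|D|$. Then $y_2=y_1-\langle x_2\rangle$ is supported on the flags, has norm $O(\|y\|)$, and has zero row sums by (B3). Finally put
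$$x_3(S,d)=\binom{n-2}{t}^{-1}\Big(\sum_{a \in S}y_2(a,d)-\frac{t}{n-1}\sum_{a \in G}y_2(a,d)\Big).$$
A direct computation gives $\sum_{S \ni a}x_3(S,d)=y_2(a,d)$ and $\sum_d x_3(S,d)=0$. So $\langle x_3\rangle=y_2$, and $x=x_1+x_2+x_3$ works.
\end{proof}

We can now prove the main technical result. Its proof takes the remainder of the section.

\begin{thm}\label{tiling}
Let $n$ be sufficiently large in terms of $t$ and $K$. If $Y \subseteq E$ is $(K/n)$-sparse and $E \setminus Y$ is balanced, then $E \setminus Y$ is a disjoint union of allowed tiles.
\end{thm}

\subsection{Step 1} There are sparse sets $R_0 \subseteq R \subseteq E \setminus Y$ such that $R$ is a disjoint union of tiles, and every cell lies in at least $\rho^{k-1}\Delta/4$ allowed tiles whose other cells all belong to $R_0$.

\begin{proof}
Put each cell of $E \setminus Y$ in $R_0$ independently with probability $\rho$. With high probability $R_0$ is sparse. Fix a cell $e$. Only $O(\Delta/n)$ tiles through $e$ are not allowed, and by Lemma \ref{average}(2) only $O(\Delta/n)$ have another cell in $Y$. So the expected number of tiles of the required kind is $(1+o(1))\rho^{k-1}\Delta$. There are $O(\Delta^2/n)$ ordered pairs of tiles through $e$ sharing another cell. By Janson's inequality \cite[Theorem 2.14]{JLR}, the required bound fails at $e$ with probability at most $\exp(-\Omega(\rho^{2k}n))$. Since $\rho^{2k}n \geqslant \sqrt n$, a suitable $R_0$ exists. To obtain $R$, apply Lemma \ref{embedding}, with $Z=Y \cup R_0$, to one pendant at each cell of $R_0$.
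\end{proof}

\subsection{Step 2} There is a sparse set $A \subseteq E \setminus (Y \cup R)$ such that $A \cup J$ is a disjoint union of allowed tiles for every balanced $J \subseteq R$.

\begin{proof}
Let $\mathcal B$ be the family given by Proposition \ref{integral}. For a cell $e$, let $p(e)$ be the number of members of $\mathcal B$ containing it, and put $s(e)=p(e)+R(e)$. The multiset $s$ is sparse. We apply Lemma \ref{embedding} three times, each time avoiding $Y$, $R$ and the cells represented by earlier targets.

\emph{Stubs.} A stub at $e$ is a labelled pendant at a representation of $e$. For each tile of $\mathcal B$ we label two stars whose centres represent that tile. This creates $2p(e)$ stubs at $e$. We also create one \emph{reserve} stub at each $e \in R$. All these stubs are called \emph{flexible}. In addition we create $2s(e)$ \emph{rigid} stubs at each cell $e$. The targets are the outer cells of the stubs, and for a stub at $e$ the anchor is the representation of $e$.

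For each $e$ with $s(e)>0$ take the graph of Lemma \ref{template} with $s=s(e)$. Identify $Z_2$ with the rigid stubs at $e$, and $Z_1$ with the flexible stubs at $e$, together with one dummy vertex if $e \in R$.

\emph{Sockets.} For each of the $3s(e)$ remaining vertices of this graph we create a socket at $e$. This is a labelled star with one pendant removed, where the formal cell $f$ of the centre which lacks a pendant represents $e$. Only the vertices of $f$ are old. The targets are all the formal cells of the centre and of the pendants except $f$, and $f$ is their anchor. The socket is adjacent in the graph to $O(1)$ stubs. Translate their labellings so that they agree with that of $f$, and require the new vertices of the socket to avoid all the translated labels. Then the socket and any one adjacent stub together form a labelled star.

\emph{Gates.} We now have two labelled stars for each member of $\mathcal B$, and one for each edge of each of the graphs. Extend each of them to a labelled copy of the pattern of Lemma \ref{gate}, which we call a gate. The targets are the formal cells of $\Upsilon_0$. By Lemma \ref{gate}(2) and (3), each has a new vertex and has an anchor in the centre or in a pendant. In total the anchors use each earlier target $O(1)$ times, and each cell $e$ a further $O(s(e))$ times. So they are sparse and Lemma \ref{embedding} applies. All the tiles of $\Upsilon_0 \cup \Upsilon_1$ are allowed.

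Let $A$ consist of the outer cells of the stubs, the outer cells of the pendants of the sockets, and the cells of $\Upsilon_0$ in all the gates. These cells are distinct and $A$ is sparse. We say that a gate is \emph{off} if we use the tiles of $\Upsilon_0$, and \emph{on} if we use those of $\Upsilon_1$. In both cases the cells of $\Upsilon_0$ are covered once. When the gate is on, it also covers the outer cells of its star, and nothing else.

Let $J \subseteq R$ be balanced, and write $J=\sum_{B \in \mathcal B}\epsilon_BB$ with $\epsilon_B \in \{-1,0,1\}$. For each $e \in J$ use the tile represented by its reserve stub. This tile is allowed, since a pendant has a new point or week vertex. It covers $e$ and the outer cells of that stub. For each $B \in \mathcal B$ turn on $1-\epsilon_B$ of its two gates. The number of flexible stubs at a cell $e$ that are still uncovered is
$$\sum_{B \ni e}(1+\epsilon_B)+R(e)-J(e)=p(e)+R(e)=s(e).$$
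By Lemma \ref{template}, these stubs and the rigid stubs at $e$ can be perfectly matched with the sockets at $e$. Turn on the gates of the edges of these matchings, and leave all other gates off. This partitions $A \cup J$ into allowed tiles.
\end{proof}

Taking $J=\varnothing$ shows that $A$ is balanced. Hence so is $P=E \setminus (Y \cup R \cup A)$. Call a tile \emph{good} if it is allowed and contained in $P$.

\subsection{Step 3} There is a set $H_1$ of good tiles in which the degree of every cell of $P$ differs from $\Delta/2$ by at most $\Delta^{2/3}$.

\begin{proof}
By Lemma \ref{average}(2), each cell of $P$ lies in $o(\Delta)$ tiles that are not good. Let $x_0$ be $1/\Delta$ on the good tiles and zero elsewhere, and put $y_0=P-\langle x_0\rangle$. Then $y_0$ is supported on $P$, satisfies (B1) and (B3), and has norm $o(1)$.

Given $y_i$ with these properties, take the function provided by Lemma \ref{real} for $y_i$. Let $x_{i+1}$ be its restriction to the good tiles, and put $y_{i+1}=y_i-\langle x_{i+1}\rangle$. This vector is again supported on $P$ and satisfies (B1) and (B3). Its value at a cell of $P$ is the total weight of the discarded tiles through that cell, so $\|y_{i+1}\| \leqslant \|y_i\|/2$.

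Therefore $x=\sum_{i \geqslant 0}x_i$ satisfies $\langle x\rangle=P$, and $x(B)=(1+o(1))/\Delta$ for every good tile $B$. Put each good tile $B$ in $H_1$ independently with probability $\Delta x(B)/2$. Every cell of $P$ has expected degree $\Delta/2$, and the usual two-sided Chernoff bound gives the claim.
\end{proof}

\subsection{Step 4} The set $E \setminus Y$ is a disjoint union of allowed tiles.

\begin{proof}
Let $H_2$ consist of the allowed tiles with one cell in $P$ and all the others in $R_0$. We apply Theorem \ref{nibble} with $P'=R_0$, $\beta=1/(4t)$ and $\Lambda=\Delta/2+\Delta^{2/3}$. Condition (1) holds because two cells lie in $O(\Delta/n)$ tiles and $\Delta=O(n^t)$. Condition (2) holds by Step 3. In $H_2$, the cells of $P$ have degree at least $\rho^{k-1}\Delta/4 \geqslant \Lambda^{1-\gamma}$, by Step 1 and the choice of $\alpha$. The cells of $R_0$ have degree $o(\Delta)$ by Lemma \ref{average}(2), since $k \geqslant 3$.

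We obtain disjoint allowed tiles covering $P$ and a subset $R'$ of $R_0$. Since $P$, $P \cup R'$ and $R$ are balanced, so is $J=R \setminus R'$. The cells of $E \setminus Y$ that remain are those of $A \cup J$, and Step 2 covers them.
\end{proof}

\section{Proof of Theorems \ref{maintheorem} and \ref{sylvester}} \label{section_main}

Proposition \ref{necessary} shows that (1) implies (2) in Theorem \ref{maintheorem}. Conversely, let $t \geqslant 2$, let $n$ be large and coprime to $(t+1)!$, and let $V=G \cup X$, where $X$ is a set of $t$ fixed points. Every $(t+1)$-subset of $V$ meets $G$, so $G$ acts freely on these subsets. It is therefore enough to prove the following.

\begin{prop}\label{transversal}
There is a Steiner system $S(t,t+1,n+t)$ on $V$ with exactly one block in each $G$-orbit of $(t+1)$-subsets. If $t+1$ divides $n+t$, it can be chosen resolvable.
\end{prop}

\begin{proof}
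For $I \subseteq X$ put $j=t-|I|$. We construct sets $\mathcal D_I$ of $(j+1)$-subsets of $G$ such that
\begin{itemize}
\item[(i)] $\mathcal D_I$ has exactly one member in each orbit;
\item[(ii)] the sets $\mathcal D_I$ are pairwise disjoint;
\item[(iii)] the $j$-subsets of the members of $\mathcal D_I$, together with the members of the sets $\mathcal D_{I \cup \{x\}}$ for $x \in X \setminus I$, list every $j$-subset of $G$ exactly once.
\end{itemize}
The blocks will be the sets $I \cup S$ with $S \in \mathcal D_I$. Condition (iii) says that every $t$-subset of $V$ meeting $X$ in $I$ lies in exactly one block, and (i) gives the statement about orbits.

Start with $\mathcal D_X=\{\{1\}\}$, and treat the other sets $I$ one at a time, in order of decreasing size. We use the plain version of Theorem \ref{tiling} with $j$ in place of $t$. Let $Y=\bigcup_{x \in X \setminus I}\mathcal D_{I \cup \{x\}}$, and let $\mathcal F$ be the union of the sets $\mathcal D_{I'}$ with $|I'|=|I|$ constructed so far. By (i) and (iii), $Y$ is $(K/n)$-sparse and $\mathcal F$ satisfies the assumptions of Section \ref{section_tiles}, for some $K$ depending only on $t$.

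We check that $E \setminus Y$ is balanced. By (i) and (ii), $Y$ has exactly $j$ members in each orbit, so both sides of (B1) equal $n-j$. For (B2), let $W \subseteq G$ with $s=j-|W|>0$. There are $\binom{n+s}{s}$ $t$-subsets of $V$ containing $I \cup W$, and this is a multiple of $s+1$ by \eqref{admissible}. Each block $I' \cup S$ with $I' \supsetneq I$ and $S \supseteq W$ covers $s+1$ of them. By (ii) and (iii), none is covered twice by these blocks, and the uncovered ones are exactly the sets $I \cup T$ with $W \subseteq T \subseteq G$ and $T \notin Y$. So the number of such $T$ is a multiple of $s+1$, which is (B2). The tiles given by Theorem \ref{tiling} form the required set $\mathcal D_I$.

Now assume that $t+1$ divides $n+t$. We change only the last step, in which $I=\varnothing$. At that stage all the blocks meeting $X$ have been chosen. Each point of $X$ lies in exactly $r=\frac1t\binom{n+t-1}{t-1}$ of them. Each point of $G$ lies in $O(n^{t-2})$ of them, and $O(n^{t-2})$ of them have two or more points in $X$.

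We distribute these blocks among a set $D$ of $r$ days, so that the blocks of each day are disjoint and cover $X$. First give distinct days to the blocks with two or more points in $X$. Then take the points $x \in X$ in turn. The blocks meeting $X$ in $\{x\}$ and the days on which $x$ is not yet covered are equal in number, and this number is $r-O(n^{t-2})=\Theta(n^{t-1})$. Say that a block conflicts with a day if it meets a block already placed on that day. Each day has at most $t$ blocks, so each of these blocks and days has $O(n^{t-2})$ conflicts. By Hall's theorem they can be matched without conflicts.

Add to $Y$ all the flags $(a,d)$ such that $a \in G$ is already covered on day $d$. There are $O(1)$ of them in each column and $O(n^{t-2})$ in each row, so $Y$ is still $O(1/n)$-sparse. Conditions (B1) and (B2) hold for $E \setminus Y$ as before. If $a \in G$ lies in $b$ blocks meeting $X$, then it lies in $t(r-b)$ faces outside $Y$ and in $r-b$ flags outside $Y$. This is (B3). On each day the uncovered points all lie in $G$, and their number is $n+t$ minus a multiple of $t+1$. This is (B4).

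The resolvable version of Theorem \ref{tiling} now provides the set $\mathcal D_\varnothing$, together with a day for each of its members, such that the blocks of every day partition $V$.
\end{proof}

The $n$ translates of this system partition the $(t+1)$-subsets of $V$. In the resolvable case, the translates of its resolution are resolutions of the other members, and $G$ permutes them. This proves Theorem \ref{maintheorem}. If $v \equiv 3 \pmod 6$, then $n=v-2$ is coprime to $6$ and $3$ divides $n+2$. So Theorem \ref{sylvester} is the case $t=2$.

\end{document}
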